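# On the Exact Complexity of Good-for-MDPs Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Good-for-MDPs (GFM) automata are nondeterministic Büchi automata that can replace deterministic ones in the analysis of Markov decision processes. Schewe, Tang, and Zhanabekova proved that recognising them is PSPACE-hard and in EXPTIME, and left the exact complexity open. We show that the problem is EXPTIME-complete, already for reachability automata over two letters that accept every word.

We also determine the running time up to the constant in the exponent. Their procedure takes time $n^{O(n)}$ for $n$ states. We prove, without complexity assumptions, that time $n^{\Omega(n)}$ is needed, and that the smallest counter-example can have $n^{\Omega(n)}$ states. Finally, we show that minimising GFM automata, so far known to be PSPACE-hard, is EXPTIME-complete.

## 1. Introduction

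To control a Markov decision process (MDP) against an $\omega$-regular objective, one usually solves its product with an automaton for the objective. If the automaton is nondeterministic, the controller has to choose its transitions without seeing the future, and this can lower the probability of success. Automata for which it never does are called good-for-MDPs (GFM) [HPS+20]. They include the good-for-games (GFG) automata [HP06], which can be recognised in polynomial time in the Büchi case [BK18].

How hard is it to recognise a GFM automaton? Schewe, Tang, and Zhanabekova [STZ] gave a procedure whose running time is polynomial in $n!$ and the size of the alphabet, where $n$ is the number of states. They proved PSPACE-hardness, both for this problem and for minimising GFM automata, and asked for the gap to be closed. To our knowledge, neither lower bound has been improved since. Recent work on state reduction [WDL+25] cites the PSPACE-hardness of minimisation and turns to polynomial-time transformations instead.

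We first show that GFM-ness is EXPTIME-complete (Theorem 3.9). Our automaton has two ways to accept: it can find an error in a computation spelled out by a Markov chain, or it can bet against the next letter. A chain that defeats it must therefore be free of errors, and must also branch so that no bet is safe. Such a chain is a winning strategy in a game that simulates an alternating Turing machine. The error search uses one monitor per tape cell, as in [Koz77]. It starts again after a wrong guess, as in the PSPACE-hardness proofs for GFM-ness [STZ] and for semantic determinism [AKL25]. Guessing the next letter is a familiar way for an automaton to fail to be GFM; the new point is to use it to enforce universal branching.

We then show that the factorial in the upper bound cannot be avoided. There is an $\epsilon>0$ such that no algorithm decides GFM-ness in time $O(n^{\epsilon n})$, even for reachability automata over two letters (Theorem 4.3). For this, we force the chain to maintain a linear order on $\Theta(n)$ states of the automaton, and use the order as a memory of $\Theta(n\log n)$ bits. Linear orders on states are also behind Michel's lower bound for Büchi complementation [Mic88]. That bound concerns the size of an automaton, whereas ours concerns the time needed for a decision problem.

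Our last result is that minimisation is EXPTIME-complete (Theorem 5.5), even if we only ask whether one state can be saved. For GFG Büchi automata, the corresponding problem is NP-complete [Sch20]. All our upper bounds rest on the procedure of [STZ]; the lower bounds are the contribution of this paper.

## 2. Preliminaries

We write $[m]=\{1,\dots,m\}$, take logarithms to base two, and let $u^{-1}L=\{w\mid uw\in L\}$ be the *residual* of a language $L$ by a finite word $u$.

### 2.1. Automata

A nondeterministic Büchi word automaton (NBW) is a tuple $\mathcal A=(\Sigma,Q,q_0,\delta,F)$ with $\delta:Q\times\Sigma\to 2^Q\setminus\{\emptyset\}$. A run is accepting if it visits the set $F$ of final states infinitely often. We write $L(q)$ for the language accepted from $q$, and $L(\mathcal A)=L(q_0)$. Every transition $q'\in\delta(q,a)$ satisfies $L(q')\subseteq a^{-1}L(q)$; it is *residual* if equality holds. A *reachability automaton* is an NBW whose only final state is a sink. We write $\top$ for an accepting and $\bot$ for a rejecting sink.

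### 2.2. Markov Chains and Their Product with Automata

A Markov chain (MC) $\mathcal M$ has finitely many states, an initial state, and a label $\ell(s)\in\Sigma$ for every state $s$. A *trace* of a set of states is the label sequence of a finite path within that set. Almost surely, an MC enters a bottom strongly connected component (BSCC) and visits all its states infinitely often [BK08].

In the product of $\mathcal M$ and $\mathcal A$, suppose that the chain is in $s$ and the automaton in $q$. A strategy, which sees the history including $s$, *selects at $s$* a state from $\delta(q,\ell(s))$. Only then is the successor of $s$ drawn. We write $\mathrm{PSyn}^{\mathcal M}_{\mathcal A}$ for the maximal probability that the resulting run is accepting; a pure strategy attains this maximum [BK08]. We write $\mathrm{PSem}^{\mathcal M}_{\mathcal A}$ for the probability that $\mathcal M$ emits a word in $L(\mathcal A)$. We call $\mathcal M$ a *counter-example* for $\mathcal A$ if $\mathrm{PSyn}^{\mathcal M}_{\mathcal A}<\mathrm{PSem}^{\mathcal M}_{\mathcal A}$.

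For an MDP, both quantities are also maximised over the choice of actions, and $\mathcal A$ is GFM if they agree for all finite MDPs [HPS+20]. It is *qualitatively GFM* (QGFM) if they agree whenever the semantic probability is one.

**Theorem 2.1** ([STZ, Sections 3–5]). *Let $\mathcal A$ be an NBW with $n$ states over $\Sigma$.*

1. *$\mathcal A$ is GFM if, and only if, no MC is a counter-example for it.*
2. *$\mathcal A$ is GFM if, and only if, it is QGFM.*
3. *In time polynomial in $\max\{|\Sigma|,n!\}$, one can decide whether $\mathcal A$ is GFM, and construct a counter-example if it is not.*

Several of our strategies make repeated attempts. We use the standard fact that, if each attempt succeeds with conditional probability at least some fixed $\eta>0$, then the probability of infinitely many attempts with only finitely many successes is zero.

### 2.3. Alternating Turing Machines

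**Theorem 2.2** ([CKS81]). *For $s(N)\ge\log N$, the languages in $\mathrm{DTIME}(2^{O(s(N))})$ are those accepted by alternating Turing machines in space $O(s(N))$.*

We use this for $s(N)=N$ and $s(N)=N^2\log N$. As usual, we assume that every configuration that is not halting has two successors, and that all branches halt within the space bound.

## 3. EXPTIME-Hardness

We introduce a class of games and describe their winning strategies as MCs (Section 3.1). We then translate a game into an automaton whose counter-examples are such MCs (Section 3.2), reduce the alphabet to two letters (Section 3.3), and simulate Turing machines by games (Section 3.4). The games come with an array, which is needed only for the factorial bound of Section 4.

### 3.1. Array Games

**Definition 3.1.** An *array game* $\mathcal G$ consists of the following data.

- An alphabet $\Sigma$, partitioned into non-empty classes $\Sigma_0$, $\Sigma_1$, and $\Sigma_2=\{\#\}$. We put $\Gamma=\Sigma_0\cup\Sigma_1$.
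- A finite set $P$ of *monitor states*, a set $I\subseteq P$, and a function $\gamma:P\times\Gamma\to P\cup\{\mathsf{err}\}$. We extend $\gamma$ to words, with $\mathsf{err}$ absorbing.
- A number $m\ge2$, a set $C\subseteq\Gamma$ of *claims*, and a permutation $\rho_a$ of $[m]$ for each $a\in\Sigma$, which is the identity for $a\in C\cup\{\#\}$.

A word $u\in\Gamma^*$ is *illegal* if $\gamma(p,u)=\mathsf{err}$ for some $p\in I$. In this case, we call $\#u$ a *violation*.

An *array* is a bijection $\pi:[m]\to[m]$, where $\pi(i)$ is the *key* at position $i$. The letter $a$ moves the key at position $i$ to position $\rho_a(i)$, which gives the array $\pi\cdot a=\pi\circ\rho_a^{-1}$. A claim is *true* at $\pi$ if $\pi(1)>\pi(2)$.

A play starts from some array. In each round, Challenger names a bit $j$, Prover answers with a letter $a\in\Sigma_j$, and the array is updated. Prover loses if she plays a false claim or the word she has played becomes illegal. She wins all other plays.

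The game is *positive* if Prover has a winning strategy from every array, and *negative* if she has one from no array. It is *plain* if $m=2$, $C=\emptyset$, and all $\rho_a$ are the identity.

The letter $\#$ is never played in the game. In an MC, it marks the start of a new play.

**Definition 3.2.** A *certificate* is a non-empty set $B$ of states of an MC over $\Sigma$, closed under successors, together with arrays $\pi_s$ for $s\in B$, such that:

- **(C1)** every $s\in B$ has, for each $j\in\{0,1,2\}$, a successor with a label in $\Sigma_j$;
- **(C2)** no trace of $B$ is a violation;
- **(C3)** $\pi_{s'}=\pi_s\cdot\ell(s')$ for every transition from $s\in B$ to $s'$; and
- **(C4)** $\pi_s(1)>\pi_s(2)$ whenever $\ell(s)\in C$.

For a plain game, (C3) and (C4) hold for any constant choice of arrays.

**Lemma 3.3.** *A negative game has no certificate. For a positive game $\mathcal G$, there is an MC $\mathcal M_{\mathcal G}$ whose states form a certificate, and in which the next label belongs to each class with probability $1/3$ from every state.*

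*Proof.* Given a certificate, take a state $s$ labelled $\#$, which exists by (C1). Starting from $s$ and $\pi_s$, Prover answers each challenge $j$ by moving to a successor with a label in $\Sigma_j$ and playing that label. Her word stays legal by (C2). By (C3), the current array is always that of her current state. As claims do not change the array, they are true by (C4). So the game is not negative.

Now let $\mathcal G$ be positive. The future of a play depends only on its position $(c,\pi)$, where $c:I\to P$ records the current monitor states. The set $W$ of positions from which Prover wins contains $(c_0,\pi)$ for every $\pi$, where $c_0(p)=p$. For each $(c,\pi)\in W$ and $j\in\{0,1\}$, fix an answer $a_j\in\Sigma_j$ that does not lose and leads to a position $(c'_j,\pi'_j)\in W$.

The states of $\mathcal M_{\mathcal G}$ are the triples $(a,c,\pi)$, with label $a$ and array $\pi$, that are reachable from $(\#,c_0,\mathrm{id})$ as follows. From $(a,c,\pi)$, the chain moves to each of
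$$(a_0,c'_0,\pi'_0),\qquad(a_1,c'_1,\pi'_1),\qquad(\#,c_0,\pi)$$
with probability $1/3$. Conditions (C1), (C3), and (C4) are immediate. Every state labelled $\#$ has $c=c_0$, and no chosen answer leads a monitor to $\mathsf{err}$, which gives (C2). ∎

### 3.2. From Games to Automata

**Definition 3.4.** The reachability automaton $\mathcal A_{\mathcal G}$ has the $|P|+m+7$ states
$$P\cup\{h,b_0,b_1,b_2,x_1,\dots,x_m,y,\top,\bot\}.$$
The initial state is $h$, and the final state is $\top$. Apart from the loops at the sinks, the transitions are as follows.

| State | Successors on $a\in\Sigma$ |
|---|---|
| $h$ | $h$, all $b_j$, and all $x_i$; if $a=\#$, also all states in $I$ |
| $b_j$ | $\bot$ if $a\in\Sigma_j$, and $\top$ otherwise |
| $p\in P$ | $h$ if $a=\#$, and $\gamma(p,a)$ otherwise, with $\mathsf{err}$ read as $\top$ |
| $x_i$ | $x_{\rho_a(i)}$; if $i=1$ and $a\in C$, also $y$ |
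| $y$ | $\top$ if $a=\#$, and $x_{\rho_a(2)}$ otherwise |

The automaton can wait in $h$. Selecting $b_j$ is a bet that the next letter is not in $\Sigma_j$. As some bet succeeds on every word, $L(\mathcal A_{\mathcal G})=\Sigma^\omega$.

The states $x_i$ follow one key through the array. At a claim, the automaton may exchange the key at position 1 for the key at position 2, and it is rewarded with one chance to accept. If the claims are consistent with a linear order, it can do so only a bounded number of times.

When the states $s$ of an MC carry arrays satisfying (C3), we say that selecting $x_i$ at $s$ *holds* the key $\pi_s(i)$, and that selecting $y$ at $s$ holds the key $\pi_s(2)$. By (C3), the transitions $x_i\to x_{\rho_a(i)}$ and $y\to x_{\rho_a(2)}$ preserve the key held. The transition $x_1\to y$ at $s$ replaces the key $\pi_s(1)$ by $\pi_s(2)$, because a claim does not change the array.

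**Lemma 3.5.** *If $\mathcal G$ is positive, then $\mathcal A_{\mathcal G}$ is not GFM.*

*Proof.* Consider any strategy on $\mathcal M_{\mathcal G}$. By (C2), the run never moves from $P$ to $\top$. To accept, it must therefore move from $h$ to some $b_j$ or $x_i$, after which it cannot return to $h$.

After a move to $b_j$, the run is rejecting with probability $1/3$. After a move to $x_i$, it can reach $\top$ only from $y$. By (C4), each visit to $y$ strictly decreases the key held, so there are at most $m-1$ visits. Each is followed by $\#$ with conditional probability $1/3$. The run is thus rejecting with probability at least $(2/3)^{m-1}$.

Hence $\mathrm{PSyn}\le1-\min\{1/3,(2/3)^{m-1}\}<1=\mathrm{PSem}$. ∎

For an MC $\mathcal M$ over $\Sigma$ with initial state $s_0$, let $\widehat{\mathcal M}$ be the MC on pairs $(s,\pi)$ that starts in $(s_0,\mathrm{id})$ and labels $(s,\pi)$ with $\ell(s)$. It moves from $(s,\pi)$ to $(s',\pi\cdot\ell(s'))$ with the probability of the transition from $s$ to $s'$. The second components satisfy (C3). They are determined by the history, so a strategy on $\mathcal M$ can keep track of them.

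**Lemma 3.6.** *If $\mathcal M$ is a counter-example for $\mathcal A_{\mathcal G}$, then some BSCC of $\widehat{\mathcal M}$ is a certificate for a suitable choice of arrays. In particular, if $\mathcal G$ is negative, then $\mathcal A_{\mathcal G}$ is GFM.*

*Proof.* Assume that no BSCC can be made a certificate. We give a strategy on $\widehat{\mathcal M}$ that accepts almost surely. It waits in $h$ until a BSCC $B$ is entered. For $s\in B$, let $\pi_s$ be the second component of $s$.

**Case 1: (C1) fails.** Some $s\in B$ has no successor with a label in $\Sigma_j$. The strategy waits for $s$, selects $b_j$ there, and reaches $\top$ in the next step.

**Case 2: (C2) fails.** Fix a path in $B$ with trace $\#u$, and $p\in I$ with $\gamma(p,u)=\mathsf{err}$. Whenever the automaton is in $h$ and the chain is at the start of this path, the strategy selects $p$. With a fixed positive probability, the chain follows the path and the run reaches $\top$. An attempt that does not reach $\top$ returns to $h$ at the next $\#$, which almost surely occurs. So almost surely some attempt succeeds.

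**Case 3: (C1) and (C2) hold.** Consider the directed graph on $[m]$ with an edge from $\pi_s(1)$ to $\pi_s(2)$ for every $s\in B$ with $\ell(s)\in C$. If it were acyclic, there would be a permutation $\lambda$ of $[m]$ with $\lambda(\kappa)>\lambda(\kappa')$ for every edge $(\kappa,\kappa')$. The arrays $\lambda\circ\pi_s$ would satisfy (C3) and (C4), contrary to our assumption. So the graph has a cycle.

On entering $B$, the strategy selects an $x_i$ that holds a key on this cycle. While holding a key $\kappa$, it takes key-preserving transitions until the chain visits a fixed state $s\in B$ that gives rise to the cycle edge $(\kappa,\kappa')$. This almost surely happens. As $\pi_s(1)=\kappa$ and $\ell(s)$ does not change the array, the automaton reads $\ell(s)$ in state $x_1$. The strategy selects $y$, and now holds $\kappa'$.

By (C1), the next letter is $\#$ with probability at least the least positive transition probability of $\mathcal M$, and then the run reaches $\top$. Otherwise the strategy continues along the cycle. Again, almost surely some attempt succeeds.

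The second statement follows from Lemma 3.3 and Theorem 2.1(1). ∎

### 3.3. Two Letters Suffice

**Lemma 3.7.** *Let $\mathcal A$ be a reachability automaton with $n$ states that accepts $\Sigma^\omega$, and let $d\ge1$ satisfy $2^d\ge|\Sigma|$. There is a reachability automaton $\mathcal A'$ with at most $2^dn$ states that accepts $\{0,1\}^\omega$ and is GFM if, and only if, $\mathcal A$ is. A counter-example with $k$ states for $\mathcal A'$ yields one with at most $k^d$ states for $\mathcal A$.*

*Proof.* Fix a surjection $\varphi:\{0,1\}^d\to\Sigma$. The automaton $\mathcal A'$ reads its input in blocks of $d$ bits, storing a state of $\mathcal A$ and the current incomplete block. On the last bit of a block $v$, it takes a transition of $\mathcal A$ on $\varphi(v)$. The state $\top$ remains a single sink. Clearly, $\mathcal A'$ accepts every word.

Given a counter-example for $\mathcal A$, replace each state $s$ by a deterministic path of $d$ states that spells a preimage of $\ell(s)$. The choices of $\mathcal A'$ are made at the ends of these paths, with the same information as before. The result is therefore a counter-example for $\mathcal A'$.

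Conversely, let $\mathcal M$ be a counter-example for $\mathcal A'$. Form the MC whose states are the paths of $d$ states in $\mathcal M$, labelled with the $\varphi$-image of their traces, and whose transitions draw the next $d$ states. When $\mathcal A'$ has to choose, the whole current block is known, so it can follow any strategy for $\mathcal A$ on this MC. If $\mathcal A$ could accept almost surely from every possible first block, then $\mathcal A'$ could do so on $\mathcal M$. Hence some first block, taken as the initial state, gives a counter-example for $\mathcal A$. ∎

### 3.4. From Turing Machines to Games

A *game machine* is a nondeterministic one-tape Turing machine that uses $O(N)$ cells on inputs of length $N$, and whose transitions are each marked with a bit. In each step, Challenger names a bit, and Prover has to take an applicable transition with this mark. A step that is to ignore Challenger is offered with both marks.

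For a fixed game machine and an input $w$ of length $N$, this is a plain game $\mathcal G_w$, where $\Sigma_j$ is the set of transitions marked $j$. There is one monitor for each cell $i$. It stores the control state, the head position, and the content of cell $i$, and starts with their initial values. It moves to $\mathsf{err}$ on a transition that

- does not start in the stored control state,
- moves the head off the allotted cells, or
- reads a symbol other than the stored one while the head is on cell $i$.

On all other transitions, it updates its data. By induction on the length, a word is legal exactly if it is a computation on $w$. The alphabet does not depend on $w$, we have $|P|=O(N^2)$, and $\mathcal G_w$ can be built in polynomial time.

**Lemma 3.8.** *For every $K\in\mathrm{DTIME}(2^{O(N)})$, there is a polynomial-time map from words $w$ to plain games over a fixed alphabet, such that the game is positive if $w\in K$ and negative otherwise.*

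*Proof.* By Theorem 2.2, $K$ is accepted by an alternating machine in linear space. We turn it into a game machine. In universal configurations, Challenger's bit determines the successor. In existential configurations, both successors are offered with both marks. Accepting configurations idle forever, and rejecting ones have no transition. As all branches halt, Prover wins exactly if $w$ is accepted. ∎

By padding, $\mathrm{DTIME}(2^{O(N)})$ contains an EXPTIME-complete language. Lemmas 3.5–3.8 reduce its complement to GFM-ness. As EXPTIME is closed under complement, Theorem 2.1 now gives:

**Theorem 3.9.** *Deciding whether an NBW is GFM, or equivalently QGFM, is EXPTIME-complete. It is EXPTIME-hard already for reachability automata over two letters that accept every word.*

Reachability automata are weak and limit-deterministic, so the lower bound holds for these classes too.

## 4. A Factorial Lower Bound

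An array of length $m$ adds only $m$ states to $\mathcal A_{\mathcal G}$, but it can take $m!$ values. We now use it as the main memory of a game machine.

### 4.1. The Array as Memory

We let each transition of a game machine carry at most one of three operations:

- $\mathsf{rot}$ moves each key one position to the left, cyclically;
- $\mathsf{swap}$ exchanges the keys at positions 1 and 2;
- $\mathsf{claim}$ makes the transition a claim.

Given $m$, these operations define the permutations $\rho_a$ and the set $C$ of an array game $\mathcal G_w$. Its monitors are those of Section 3.4.

**Lemma 4.1.** *Let $m=2r$ be given in binary. Using $O(\log m)$ tape cells, a game machine can initialise, read, and write $r$ registers with values in $[r]$, whatever the initial array is. Prover's only choices in these subroutines are guesses. A wrong guess loses, and with correct guesses each subroutine terminates with the correct result.*

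*Proof.* The sequence $\mathsf{rot}^{i-1}\,\mathsf{swap}\;\mathsf{rot}^{m-i+1}$ exchanges the keys at positions $i$ and $i+1$. By composing such exchanges, the machine can exchange the keys at any two positions.

To compare two keys, it moves them to positions 1 and 2, and Prover guesses which is larger. The machine then executes $\mathsf{claim}$ if she chose the first, and $\mathsf{swap}\;\mathsf{claim}\;\mathsf{swap}$ if she chose the second. Exactly one guess avoids a false claim. Afterwards, the keys are moved back. The machine can thus compute
$$\pi(i)=1+|\{i'\mid\pi(i')<\pi(i)\}|,$$
and, by searching, $\pi^{-1}(i)$.

We now view $\pi$ as a permutation. Call $1,\dots,r$ *heads* and $r+1,\dots,2r$ *registers*. We maintain that each cycle of $\pi$ contains exactly one head. The value of a register $z$ is the head on its cycle, and it is read by iterating $\pi$ from $z$.

To write $v$ to $z$, first exchange the keys at positions $z$ and $\pi^{-1}(z)$. This makes $z$ a fixed point and closes up the rest of its cycle. Then exchange the keys at positions $z$ and $v$. This inserts $z$ directly after $v$ in the cycle of $v$. No other register changes its value.

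To initialise, sort the array so that $\pi$ is the identity, and insert each register after head 1. All these procedures use a constant number of counters bounded by $m$. ∎

**Lemma 4.2.** *For every $K\in\mathrm{DTIME}(2^{O(N^2\log N)})$, there is a polynomial-time map from words $w$ of length $N\ge2$ to array games over a fixed alphabet, such that $|P|+m=O(N^2)$ and the game is positive if $w\in K$ and negative otherwise.*

*Proof.* By Theorem 2.2, $K$ is accepted by an alternating machine with a read-only input and $O(N^2\log N)$ bits of work tape. For a sufficiently large integer constant $c$, this work tape fits into $r=cN^2$ registers of $\lfloor\log r\rfloor$ bits each.

Our game machine computes $m=2r$, initialises the registers, and simulates the alternating machine. It keeps the input and the binary head positions on its own tape, and accesses the simulated work tape through Lemma 4.1. This needs $O(N)$ cells, so $|P|=O(N^2)$. Alternation and halting are treated as in Lemma 3.8.

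Unless Prover loses by a wrong guess or an inapplicable transition, the simulation is faithful and reaches a halting configuration. From every initial array, she therefore wins exactly if $w\in K$. ∎

### 4.2. Running Time and Counter-Examples

**Theorem 4.3.** *There is an $\epsilon>0$ such that no deterministic Turing machine decides GFM-ness of automata with $n$ states in time $O(n^{\epsilon n})$. This holds even for reachability automata over two letters that accept every word.*

*Proof.* By the time hierarchy theorem [HS65], there is a language $K$ that can be decided in time $O(N^{3N^2})$ but not in time $O(N^{N^2})$. By Lemmas 4.2 and 3.5–3.7, a word $w$ of length $N\ge2$ can be mapped in polynomial time to an automaton of the stated kind that is GFM exactly if $w\notin K$. This automaton has $n\le cN^2$ states, for a constant $c$.

Put $\epsilon=1/(3c)$. For $N\ge c$, we have
$$n^{\epsilon n}\le(cN^2)^{N^2/3}\le N^{N^2}.$$
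An algorithm with running time $O(n^{\epsilon n})$ would thus decide $K$ in time $O(N^{N^2})$, a contradiction. ∎

The counter-examples provided by Theorem 2.1(3) are optimal in the same sense.

**Proposition 4.4.** *There is an infinite family of reachability automata over two letters that are not GFM, and for which every counter-example has $n^{\Omega(n)}$ states, where $n$ is the number of states of the automaton.*

*Proof.* For an input of length $N\ge2$, let $r=N^2$ and $R=r\lfloor\log r\rfloor$. Consider the game machine that stores $R$ of Challenger's bits in $r$ registers, then outputs them in order by passing through one of two designated control states per bit, and finally idles. Its game $\mathcal G$ is positive, so $\mathcal A_{\mathcal G}$ is not GFM. This automaton has $\Theta(r)$ states.

Let $\mathcal M$ be a counter-example for $\mathcal A_{\mathcal G}$. By Lemma 3.6, a BSCC of $\widehat{\mathcal M}$ is a certificate. In the winning strategy from the proof of Lemma 3.3, Prover can choose successors according to the first component alone. She therefore wins from some array while remembering only a state of $\mathcal M$.

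For each of the $2^R$ bit strings, take a play of this strategy in which that string is stored. If two of these plays finished the storing phase in the same state of $\mathcal M$, then identical further challenges would make Prover play identical letters. She would output the same string in both plays, and lose one of them. So $\mathcal M$ has at least $2^R$ states.

Lemma 3.7, with a constant $d$, gives an automaton over two letters with $n=\Theta(r)$ states whose counter-examples have at least $2^{R/d}=n^{\Omega(n)}$ states. ∎

## 5. Minimising GFM Automata

The *minimisation problem* asks, for a GFM NBW and a number $k$, whether some GFM NBW with at most $k$ states has the same language. Theorem 3.9 does not settle its complexity, because the automata used there are equivalent to a single accepting sink.

Given a plain game $\mathcal G$, we build equivalent automata $\mathcal B$ and $\mathcal B'$ with $k$ and $k+1$ states. The automaton $\mathcal B'$ is always GFM, and $\mathcal B$ is GFM if $\mathcal G$ is negative. If $\mathcal G$ is positive, we show that no equivalent automaton with $k$ states is GFM.

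### 5.1. The Construction

Let $Z=P\cup\{q_0,f,c_1,c_2,b_0,b_1,b_2\}$. The automaton $\mathcal B$ has the $k=|Z|+3$ states $Z\cup\{h,\top,\bot\}$. Its initial state is $q_0$, and its final states are $f$ and $\top$. Its alphabet is $\Sigma_e\cup T$, where $\Sigma_e=\Sigma\cup\{e\}$ for a fresh padding letter $e$, and $T=\{g_z,t_z\mid z\in Z\}$ is a set of fresh test letters.

| State | Successors on $a\in\Sigma$ | Successor on $e$ |
|---|---|---|
| $h$ | $h$, $c_1$, and all $b_j$; if $a=\#$, also all states in $I$ | $h$ |
| $q_0$ | $h$ | $h$ |
| $f$ | $q_0$ | $q_0$ |
| $p\in P$ | $q_0$ if $a=\#$, and $\gamma(p,a)$ otherwise, with $\mathsf{err}$ read as $f$ | $p$ |
| $b_j$ | $\bot$ if $a\in\Sigma_j$, and $f$ otherwise | $\bot$ |
| $c_1$ | $c_2$ | $q_0$ |
| $c_2$ | $q_0$ | $f$ |

Every letter in $T$ leads from $h$ to $\top$. The letter $g_z$ leads from every state in $Z$ to $z$. The letter $t_z$ leads from $z$ to $\top$, and from the other states in $Z$ to $\bot$. Only $h$ is nondeterministic.

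The automaton $\mathcal B'$ has one more state $b_*$, which is not final and is an additional successor of $h$ on every $a\in\Sigma$. From $b_*$, letters in $\Sigma$ lead to $f$, the letter $e$ leads to $q_0$, and letters in $T$ lead to $\bot$. Thus $b_*$ is a bet that carries no risk over $\Sigma_e$.

A *pair* is a word in $\Sigma\Sigma$. A *padded violation* is a word over $\Sigma_e$ that starts with $\#$ and becomes a violation when all letters $e$ are deleted. A word in $\Sigma_e^\omega$ is *recurrent* if pairs or padded violations start at infinitely many of its positions.

**Lemma 5.1.** *In both automata, $L(h)$ consists of the recurrent words and the words that contain a letter from $T$. Every word in $\Sigma_e^\omega$ that is accepted from a state in $Z$ is recurrent. Moreover, $L(\mathcal B)=L(\mathcal B')$.*

*Proof.* A word with a letter from $T$ is accepted by waiting in $h$. On a word in $\Sigma_e^\omega$, an accepting run from $Z\cup\{h\}$ visits $f$ infinitely often, and is in $h$ two steps after each visit. Consider its last departure from $h$ before a visit to $f$. If it leaves to some $b_j$, to $b_*$, or to $c_1$, then a pair starts there. If it leaves to $I$, then a padded violation starts there. So the word is recurrent.

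Conversely, a pair leads from $h$ to $f$ through a suitable $b_j$, and a prefix of a padded violation does so through a suitable monitor. Hence all recurrent words are in $L(h)$.

Finally, the two automata take the same deterministic transitions from $q_0$ until they reach $h$, so their languages agree. ∎

We write $L$ for this common language.

**Lemma 5.2.** *$\mathcal B'$ is GFM. If $\mathcal G$ is negative, then $\mathcal B$ is GFM.*

*Proof.* Fix an MC. The run is forced until it first reaches $h$. It therefore suffices to give a strategy from $h$ that accepts almost all emitted words that lie in $L(h)$.

The strategy waits in $h$ until a BSCC $B$ is entered, and accepts if a letter from $T$ occurs in the meantime. If $B$ has a label in $T$, then further waiting accepts almost surely. So assume that no letter from $T$ has occurred and that $B$ has no such label. If no trace of $B$ is a pair or a padded violation, then the emitted word is not in $L(h)$.

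In each remaining case, we give an attempt that starts from $h$ at a fixed state of $B$, visits $f$ with a fixed positive probability, and almost surely returns to $h$. Repeating it accepts almost surely.

1. *A trace of $B$ is a padded violation.* At the start of a path with this trace, select a monitor that detects it. The run leaves $P$ at the next $\#$ at the latest, and then returns to $h$.
2. *A trace of $B$ is a pair, and the automaton is $\mathcal B'$.* Select $b_*$ at the start of a path with this trace.
3. *A trace of $B$ is a pair, and $e$ is a label in $B$.* Extending the pair up to the first $e$ shows that $B$ has a trace in $\Sigma\Sigma e$. Select $c_1$ at the start of a path with this trace.
4. *None of the above applies.* Then the automaton is $\mathcal B$, all labels of $B$ are in $\Sigma$, and (C2) holds. As $\mathcal G$ is plain and negative, (C1) fails by Lemma 3.3. So some $s\in B$ has no successor with a label in some class $\Sigma_j$. Selecting $b_j$ at $s$ surely leads to $f$. ∎

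### 5.2. When No State Can Be Saved

The following lemma is a form of the necessity of residual transitions established in [STZ, Section 5]. We include its short proof.

**Lemma 5.3.** *Let $\mathcal N$ be a GFM NBW, and let $u=a_1\cdots a_l$ satisfy $u^{-1}L(\mathcal N)\ne\emptyset$. Then $\mathcal N$ has a run on $u$ whose state after $a_1\cdots a_i$ has the language $L_i=(a_1\cdots a_i)^{-1}L(\mathcal N)$, for every $i\in[l]$.*

*Proof.* Every non-empty $\omega$-regular language contains an ultimately periodic word. We can therefore choose a finite non-empty set $W_i\subseteq L_i$ of such words that contains a word outside $L(q)$ for every state $q$ with $L_i\not\subseteq L(q)$.

Build an MC with states $s_1,\dots,s_l$ labelled $a_1,\dots,a_l$. From $s_i$, it moves with positive probability to $s_{i+1}$, if $i<l$, and to a lasso emitting $w$, for each $w\in W_i$. It emits only words in $L(\mathcal N)$, so some pure strategy accepts almost surely. The state $q$ that this strategy selects at $s_i$ accepts all of $W_i$, whence $L_i\subseteq L(q)$. The reverse inclusion holds for every state reachable on $a_1\cdots a_i$. ∎

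The *skeleton* of $\mathcal B$ is obtained by deleting the transitions from $h$ to $Z$. It is deterministic. By Lemma 5.1, $a^{-1}L(h)=L(h)$ for all $a\in\Sigma_e$, so all skeleton transitions are residual in $\mathcal B$.

The language $L(z)$ of a state $z\in Z$ contains a word starting with $t_{z'}$ exactly if $z'=z$. These languages are therefore non-empty and pairwise incomparable. The language $L(h)$ is contained in none of them, and it does not contain $e^\omega$. Hence the $k$ states of $\mathcal B$ have distinct languages. Each of these languages is a residual of $L$: the words $g_z$, $e$, $t_{q_0}$, and $t_f$ lead to $z$, $h$, $\top$, and $\bot$, respectively.

**Lemma 5.4.** *If $\mathcal G$ is positive, then every GFM NBW for $L$ has more than $k$ states.*

*Proof.* Assume that $\mathcal N$ is a GFM NBW for $L$ with at most $k$ states. By Lemma 5.3, each of the $k-1$ non-empty residuals above is the language of a state of $\mathcal N$. A state reached on $t_f$ has the empty language. So $\mathcal N$ has exactly one state for each of the $k$ languages, and we name its states after those of $\mathcal B$. Its initial state is $q_0$. We make three observations.

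**(a)** *$\mathcal N$ contains every skeleton transition whose target is not $\bot$.* Apply Lemma 5.3 to a word that leads to the source of the transition in the skeleton, followed by its letter.

**(b)** *No state in $(Z\cup\{h\})\setminus\{f\}$ is final in $\mathcal N$.* By (a), $h$ has a loop on $e$, and each $z\in Z$ has a loop on $g_z$. But $e^\omega\notin L(h)$, and $g_z^\omega\notin L(z)$ for $z\ne f$.

**(c)** *On $a\in\Sigma$, a state $z\in Z\setminus\{q_0\}$ can move in $\mathcal N$ only to its skeleton successor or to $\bot$.* The skeleton successor is in $Z\cup\{\bot\}$ and has the language $a^{-1}L(z)$. No other non-empty state language is contained in this language.

Now consider $\mathcal M_{\mathcal G}$. All its words are in $\Sigma^\omega\subseteq L$, so some strategy for $\mathcal N$ accepts almost surely. This strategy never selects $\bot$. It never selects $b_j$, because the next letter is in $\Sigma_j$ with probability $1/3$, and no word in $L(b_j)$ starts with such a letter. It cannot select $\top$, because $u^{-1}L=L(h)$ for all $u\in\Sigma^+$. Thus $\mathcal N$ has an accepting run on a word of $\mathcal M_{\mathcal G}$ that avoids all these states. By (b), $f$ is final and this run visits it.

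Take the first visit to $f$, and the last earlier visit to a state $q\in\{q_0,h\}$. Let $av$, with $a\in\Sigma$, be the trace read between these visits, and let $z$ be the state after $a$. By (c), the run follows the skeleton from $z$ to $f$, and it does not pass through $q_0$. This excludes $c_1$ and $c_2$. So either $z=f$ and $v$ is empty, or $v=v_1\cdots v_l\in\Gamma^+$ and the run stays in $P$ from $z$ until it enters $f$.

By (a), $\mathcal N$ has a path from $f$ to $q$ on $e^i$ for some $i\in\{1,2\}$, and it has a loop on $e$ at every state in $P$. It therefore has a cycle from $f$ to $f$ on
$$w=e^i\,a\,ev_1\,ev_2\cdots ev_l,$$
where $l=0$ if $v$ is empty. Hence $w^\omega\in L(f)$.

However, $w^\omega$ contains no pair. If $a\ne\#$, it contains no $\#$, and thus no padded violation. If $a=\#$, deleting all letters $e$ leaves $(\#v)^\omega$. As $\#v$ is a trace of $\mathcal M_{\mathcal G}$, the word $v$ is legal by (C2), so again there is no padded violation. Thus $w^\omega$ is not recurrent, which contradicts Lemma 5.1. ∎

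**Theorem 5.5.** *The minimisation problem for GFM NBWs is EXPTIME-complete. It is EXPTIME-hard already when the given automaton has $k+1$ states.*

*Proof.* By Lemmas 5.1, 5.2, and 5.4, the GFM automaton $\mathcal B'$ has an equivalent GFM NBW with at most $k$ states if $\mathcal G$ is negative, and has none if $\mathcal G$ is positive. Hardness follows from Lemma 3.8, as for Theorem 3.9.

For membership, let the given automaton have $n$ states over an alphabet $\Sigma$. If $k\ge n$, the answer is yes. Otherwise, enumerate the $2^{O(n^2|\Sigma|)}$ NBWs with at most $k$ states. For each of them, check language equivalence in polynomial space [SVW87], and GFM-ness by Theorem 2.1(3). ∎

If automata are allowed to block, the same result follows by deleting $\bot$ and lowering $k$ by one.

## 6. Discussion

Recognising and minimising GFM automata are both EXPTIME-complete, and by Theorem 2.1(2) the same holds for QGFM automata. Over a fixed alphabet with at least two letters, the optimal time for recognition and the worst-case size of a smallest counter-example are both $n^{\Theta(n)}$. Neither the Büchi condition nor the language of the automaton is the source of this cost, as it already arises for reachability automata that accept every word.

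In Theorem 5.5, it matters that $k$ is part of the input. For fixed $k$, the candidate automata have descriptions of linear size and can be tested for GFM-ness in polynomial time. The enumeration then runs in polynomial space, which matches the PSPACE-hardness for $k=2$ from [STZ].

Our minimisation proof uses state-based acceptance and an alphabet that grows with the input. We leave open whether the result extends to transition-based acceptance and to fixed alphabets.
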